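# A dimension-free comparison for the empirical distribution function of Gaussian vectors, with an application to multiple testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the law of the empirical distribution function (e.d.f.) of the components of an $m$-dimensional Gaussian vector depends on its correlation matrix. Among correlation matrices whose smallest eigenvalue is bounded below, this law is Lipschitz from the operator norm to total variation, with a constant independent of $m$. The dependence may be arbitrarily strong. For the labelled vector, the relevant norm is a Frobenius norm, which can be $\sqrt m$ times larger. The method also shows that simulating from a sample covariance matrix based on $n$ observations reproduces the law of the e.d.f. up to $O(\sqrt{m/n})$ in total variation, whereas the labelled vector requires $n\gg m^2$. It further gives a total variation form, with a converse, of a theorem of Delattre and Roquain. As an application, we control the false discovery proportion using an estimated covariance matrix.

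**Keywords:** empirical distribution function, order statistics, Gaussian comparison, total variation, bootstrap, false discovery proportion.

## 1. Introduction

### 1.1. Motivation and background

Most multiple testing procedures, including that of Benjamini and Hochberg (1995), called BH below, choose their threshold from the ordered $p$-values. Their behavior is therefore governed by the law of an e.d.f.

Delattre and Roquain (2016) asked how this law depends on the correlation matrix $\Gamma$ of a high-dimensional Gaussian vector that need not be stationary. They proved a functional central limit theorem when $\Gamma$ is close to the identity in a mean square sense. They deduced the limit law of the false discovery proportion (FDP) of BH. They also proposed the problem of correcting BH for dependence so that it controls the FDP.

Such a limit theorem leaves three difficulties.

1. Real dependence is often strong, with any number of latent factors.
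2. Many statistics depend on details of the e.d.f. that a Donsker theorem does not see. Examples are higher criticism and BH under sparse signals.
3. The matrix $\Gamma$ has to be estimated.

We address all three by comparing the laws of the e.d.f. under two correlation matrices, directly and in total variation.

### 1.2. Presentation of the main result

Let $Y\sim\mathcal N(0,\Gamma)$ in $\mathbb R^m$, let $p_i$ be the standard Gaussian upper tail probability at $Y_i$, and set
$$\widehat{\mathbb F}_m(t)=m^{-1}\sum_{i=1}^m\mathbf 1\{p_i\le t\}.$$
Observing $\widehat{\mathbb F}_m$ is the same as observing all the order statistics of $Y$. Let $d_0(\Gamma,\Gamma')$ be the total variation distance between the laws of $\widehat{\mathbb F}_m$ under $\Gamma$ and under $\Gamma'$.

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. Unless otherwise stated, $C$ and $c$ are positive universal constants that may change from line to line.

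The main result is that any two correlation matrices with eigenvalues at least $\varepsilon$ satisfy
$$d_0(\Gamma,\Gamma')\le C\varepsilon^{-2}\,\|\Gamma-\Gamma'\|. \tag{1}$$
The constant depends neither on $m$ nor on the largest eigenvalues, which may be of order $m$. We prove two further results under the same lower bound on the eigenvalues.

* If $\widehat\Sigma$ is the sample covariance matrix of $n$ observations from $\mathcal N(0,\Gamma)$, then $\mathbb E\,d_0(\widehat\Sigma,\Gamma)\le C\varepsilon^{-3}\sqrt{m/n}$. The resulting condition $m=o(n)$ is sharp.
* Suppose that $m^{-1}\sum_{i\ne j}\Gamma_{ij}$ stays bounded. The e.d.f. is then asymptotically indistinguishable from that of the equi-correlated vector with the same average correlation if and only if $\sum_{i\ne j}\Gamma_{ij}^2=o(m)$.

The proofs share one idea. After rescaling, $Y=W+Z$ with $Z$ a standard Gaussian vector independent of $W$. We show that $W$ and the order statistics of $Y$ together explain only a bounded part of the total variance $m$ of $Z$:
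$$\mathbb E\,\big|\mathbb E[Z\mid W,\widehat{\mathbb F}_m]\big|^2\le C\varepsilon^{-2}.$$
This holds whatever the correlations of $W$.

### 1.3. Relation to existing literature

Limit theorems for the e.d.f. of stationary Gaussian sequences are due to Dehling and Taqqu (1989) and Csörgő and Mielniczuk (1996). Without stationarity, besides Delattre and Roquain (2016), see Azriel and Schwartzman (2015) and the factor approximation of Fan, Han and Gu (2012). These works use modes of convergence weaker than total variation.

For labelled vectors, Devroye, Mehrabian and Reddad (2018) proved that positive definite matrices $\Sigma_0,\Sigma_1$ satisfy
$$\mathrm{TV}\big(\mathcal N(\mu,\Sigma_0),\mathcal N(\mu,\Sigma_1)\big)\asymp\min\big\{1,\|\Sigma_0^{-1/2}\Sigma_1\Sigma_0^{-1/2}-I\|_F\big\}, \tag{2}$$
with universal constants.

Better comparisons are known for particular symmetric statistics: the maximum (Chernozhukov, Chetverikov and Kato, 2015), the $k$th largest coordinate (Ding et al., 2025) and $\ell_p$ norms (Giessing and Fan, 2020). These bound the Kolmogorov distance for one statistic, and some need only entrywise closeness of the matrices. Inequality (1) covers all symmetric statistics jointly, for which entrywise closeness is not enough (Section 3.2). We know of no earlier bound of this form.

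The closest technique comes from work on shuffled *independent* variables. The principle that one coordinate is hidden among similar ones is familiar from differential privacy (Feldman, McMillan and Talwar, 2021). Han and Niles-Weed (2024) quantify it through a $\chi^2$ capacity; see also Liang and Han (2025). Their bound on the effect of changing one coordinate is exponential in that capacity. Proposition 2.1 is a differential, localized relative of their bound, with a different proof and no exponential loss. Proposition 2.2 is the step that allows arbitrary dependence.

We also use three classical devices: Gaussian interpolation, decoupling by a random partition (Vershynin, 2018, Chapter 6), and the Maurey–Pisier rotation (Pisier, 1986).

In multiple testing, Dobriban (2026) and Lei (2026) show that Gaussian dependence can inflate even the mean FDP of BH. The calibration in Section 4.2 is that of Genovese and Wasserman (2006), Meinshausen (2006) and Blanchard, Neuvial and Roquain (2020). Davenport, Thirion and Neuvial (2022) justify a bootstrap version for fixed $m$. Our contribution there is an error bound that allows $m$ to grow.

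### 1.4. Organization of the paper

Section 2 bounds the information left in an ordered sample. Section 3 states the theorems and gives examples. Section 4 applies them to multiple testing. The theorems are proved in Section 5, with two lemmas deferred to the appendix.

## 2. Preliminaries: information in an ordered sample

Fix a vector $w$ of any finite dimension, and let $X=w+Z$ with $Z$ standard Gaussian. Let $\mathcal O$ be the $\sigma$-field generated by the order statistics of $X$, and put $u=\mathbb E[Z\mid\mathcal O]$. For $x\in\mathbb R$, define
$$q_i(x)=e^{-\frac45(x-w_i)^2},\qquad N(x)=\sum_i q_i(x),\qquad \chi(x)=\frac{\sum_i q_i(x)^{3/2}}{N(x)}\le1 .$$
The quantity $N(x)$ is a smooth count of the $w_i$ near $x$. Below, $\|\cdot\|_2$ is the $L^2$ norm of a random variable.

**Proposition 2.1.** *There are random variables $\ell_i(x)$ and $\ell(x)$ such that*
$$u_i=\int q_i(x)^{5/4}\ell_i(x)\,dx \tag{3}$$
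*and, for every $x$ and every deterministic vector $h$,*
$$\Big\|\sum_i h_i\ell_i\Big\|_2^2\le C\sum_i\frac{h_i^2}{q_i},\qquad \|\ell\|_2^2\le\frac CN,\qquad \Big\|\sum_i h_i(\ell_i-\ell)\Big\|_2^2\le\frac CN\sum_i\frac{h_i^2}{q_i}. \tag{4}$$
*Consequently,*
$$(\mathbb E|u|^2)^{1/2}\le C\int\chi(x)^{1/2}dx. \tag{5}$$

*Proof.* Let $f_i$ be the density of $\mathcal N(w_i,1)$. Put $\nu_x(y)=\pi^{-1/2}e^{-(y-x)^2}$ and $g_x=\partial_x\nu_x$, so that $\int\nu_x=1$ and $\int g_x=0$. With $t=x-w_i$, a Gaussian integral gives
$$\int\frac{\nu_x^2+g_x^2}{f_i}=\frac2{\sqrt3}\Big(\frac73+\frac{4t^2}9\Big)e^{2t^2/3}\le\frac C{q_i(x)}. \tag{6}$$
Differentiating the convolution identity $f_i=\pi^{-1/2}\int e^{-t^2}\nu_{w_i+t}\,dt$ in $w_i$ gives
$$(y-w_i)f_i(y)=\pi^{-1/2}\int q_i(x)^{5/4}g_x(y)\,dx .$$
Hence (3) holds with the following definitions, the integral converging in $L^2$ by (6):
$$\ell_i(x)=\pi^{-1/2}\,\mathbb E\Big[\frac{g_x(X_i)}{f_i(X_i)}\,\Big|\,\mathcal O\Big],\qquad \ell(x)=\frac1{N(x)}\sum_jq_j(x)\ell_j(x).$$

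The variables $g_x(X_i)/f_i(X_i)$ are independent and centered. So (6) and Jensen's inequality give the first bound in (4). Taking $h_i=q_i/N$ gives the second.

For the third, let $\Psi$ be a centered symmetric function of $X$ with $\|\Psi\|_2\le1$. Let $\psi_i(X_i)$ and $\psi_{ij}(X_i,X_j)$ be the terms of orders one and two in its Hoeffding decomposition. By orthogonality, $\sum_{i<j}\|\psi_{ij}\|_2^2\le1$. Moreover, $\mathbb E[\Psi\ell_i]=\pi^{-1/2}\int\psi_ig_x$.

Although $X_i$ and $X_j$ have different laws, $\mathbb E[\Psi\mid X_i=y,X_j=y']$ is symmetric in $(y,y')$. Thus, almost everywhere,
$$\psi_i(y)+\psi_j(y')+\psi_{ij}(y,y')=\psi_i(y')+\psi_j(y)+\psi_{ij}(y',y).$$
Integrate this identity against $g_x(y)\nu_x(y')$. Every term is integrable by (6), and we obtain
$$\int(\psi_i-\psi_j)g_x=\iint\psi_{ij}(y,y')\big[\nu_x(y)g_x(y')-g_x(y)\nu_x(y')\big]\,dy\,dy'.$$
By (6), the right side is at most $C\|\psi_{ij}\|_2(q_iq_j)^{-1/2}$ in absolute value. Averaging over $j$ with weights $q_j/N$ gives
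$$|\mathbb E[\Psi(\ell_i-\ell)]|\le\frac C{\sqrt{Nq_i}}\Big(\sum_{j\ne i}\|\psi_{ij}\|_2^2\Big)^{1/2}.$$
Multiply by $|h_i|$, sum over $i$, and apply the Cauchy–Schwarz inequality. Since $\sum_ih_i(\ell_i-\ell)$ is itself centered and symmetric, the supremum over $\Psi$ gives the third bound.

Finally, $q_i\le1$ and (4) imply $\|\ell_i\|_2\le C(Nq_i)^{-1/2}$. Hence $\|u_i\|_2\le C\int(q_i^{3/2}/N)^{1/2}dx$, and Minkowski's inequality gives (5). ∎

For a deterministic $w$, the integral in (5) can be as large as the range of $w$. For a Gaussian $w$, it is bounded on average.

**Proposition 2.2.** *Let $w=W$ be a Gaussian vector independent of $Z$, with arbitrary correlations. Suppose that its variances are at most $v\ge1$ and that its means lie in an interval $A$. Then*
$$\mathbb E\chi(x)\le\exp\Big(-\frac{\operatorname{dist}(x,A)^2}{80v^2}\Big).$$
*Consequently, $u=\mathbb E[Z\mid W,\mathcal O]$ satisfies $(\mathbb E|u|^2)^{1/2}\le C(\operatorname{length}(A)+v)$.*

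*Proof.* By symmetry, assume that $x$ lies at distance $r>0$ to the right of $A$. Fix $i$ and $\tau>0$, and put
$$t=\tau/v,\qquad a_j=t\operatorname{Cov}(W_j,W_i),\qquad y_j=x-W_j.$$
Then $t\le\tau$ and $|a_j|\le\tau$ for all $j$. For nonnegative $F$, the Cameron–Martin formula reads
$$\mathbb EF(W)=\mathbb E\big[F(W+a)\,e^{-t(W_i-\mathbb EW_i)-t^2\operatorname{Var}(W_i)/2}\big].$$
Since $W_i-\mathbb EW_i\ge r-y_i$, it follows that
$$\mathbb E\frac{q_i^{3/2}}N\le e^{-tr}\,\mathbb E\frac{e^{-\frac65(y_i-a_i)^2+\tau|y_i|}}{\sum_je^{-\frac45(y_j-a_j)^2}}.$$
For $|a|\le\tau$, we have the elementary inequalities
$$\tfrac45(y-a)^2\le y^2+4\tau^2,\qquad \tfrac65(y-a)^2\ge\tfrac{11}{10}y^2-\tfrac{66}5\tau^2,\qquad \tau|y|\le\tfrac1{10}y^2+\tfrac52\tau^2.$$
They give
$$\mathbb E\frac{q_i^{3/2}}N\le e^{-\tau r/v+20\tau^2}\;\mathbb E\frac{e^{-y_i^2}}{\sum_je^{-y_j^2}}.$$
The denominator no longer depends on $i$, so the last fractions sum to one over $i$. Taking $\tau=r/(40v)$ proves the first claim.

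By (5) and Minkowski's inequality, $(\mathbb E|u|^2)^{1/2}\le C\int(\mathbb E\chi)^{1/2}dx$. This proves the second claim. ∎

## 3. Main result

### 3.1. Statement

For the application we need means and several groups of coordinates. Fix $\mu\in\mathbb R^m$ and put $L=\max_i\mu_i-\min_i\mu_i$. Fix also a partition of $\{1,\dots,m\}$ into $J$ classes.

Let $d(\Sigma_0,\Sigma_1)$ be the total variation distance between the joint laws of the $J$ class e.d.f.'s under $\mathcal N(\mu,\Sigma_0)$ and $\mathcal N(\mu,\Sigma_1)$. When $\mu=0$ and $J=1$, this is $d_0$. Throughout, $0<\varepsilon\le1$.

**Theorem 3.1.** *Let $\Sigma_0,\Sigma_1$ be covariance matrices with eigenvalues at least $\varepsilon$ and diagonal entries at most $2$. Then*
$$d(\Sigma_0,\Sigma_1)\le C\sqrt J\,(1+L)\,\varepsilon^{-2}\|\Sigma_1-\Sigma_0\|+\varepsilon^{-1}|\operatorname{diag}(\Sigma_1-\Sigma_0)|.$$
*In particular, (1) holds.*

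Under strong dependence, the operator norm error of a sample covariance matrix can be of order $m/\sqrt n$. The next theorem shows that the error in the law of the e.d.f. is nevertheless of order at most $\sqrt{m/n}$.

**Theorem 3.2.** *Let $\Gamma$ be any correlation matrix with eigenvalues at least $\varepsilon$. Let $\widehat\Sigma=n^{-1}\sum_{k=1}^nY^k(Y^k)^T$, where the $Y^k$ are independent with law $\mathcal N(0,\Gamma)$. Then*
$$\mathbb E\,d(\widehat\Sigma,\Gamma)\le CJ(1+L)^2\varepsilon^{-3}\sqrt{m/n}.$$
*Conversely, if $\Gamma=I$ and $m,n\to\infty$ with $m/n\to\kappa\in(0,\infty]$, then $d_0(\widehat\Sigma,I)$ stays bounded away from zero with probability tending to one.*

By (2), the corresponding distance between the labelled vectors is of order $\min\{1,m/\sqrt n\}$.

For the last theorem, let $m\ge2$ and set
$$\theta=m^{-1}\sum_{i\ne j}\Gamma_{ij},\qquad \delta^2=m^{-1}\sum_{i\ne j}\Gamma_{ij}^2 .$$
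Let $\Gamma^\theta$ be the correlation matrix whose off-diagonal entries all equal $\theta/(m-1)$.

**Theorem 3.3.** *For every correlation matrix $\Gamma$ with eigenvalues at least $\varepsilon$,*
$$d_0(\Gamma,\Gamma^\theta)\le C(\varepsilon)\,(1+|\theta|)^{1/2}\,\delta. \tag{7}$$
*Along any sequence of such matrices with $m\to\infty$ and $\varepsilon$ fixed:*

1. *if $\theta$ is bounded, then $d_0(\Gamma,\Gamma^\theta)\to0$ if and only if $\delta\to0$;*
2. *$d_0(\Gamma,I)\to0$ if and only if $\theta\to0$ and $\delta\to0$.*

In the notation of Delattre and Roquain (2016), $\theta=m\gamma_m$. For bounded $\theta$, their vanishing second order condition is exactly $\delta\to0$. For well-conditioned matrices in that regime, their condition is thus necessary and sufficient for the equi-correlated model to predict the law of every symmetric statistic. Their theorem also covers singular matrices and a wider range when $\theta\to\infty$, which (7) does not.

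### 3.2. Examples

**Factor models.** Let $\Gamma'=BB^T+D$ be a correlation matrix, with $D$ diagonal and $D\succeq\varepsilon I$. The number and strength of the factors are arbitrary. Add residual correlations $\Delta$ with zero diagonal and $\|\Delta\|\le\varepsilon/2$. By (1), ignoring them changes the probability of any symmetric event by at most $C\varepsilon^{-2}\|\Delta\|$. For residual correlation $\eta$ between neighbors, $\|\Delta\|\le2|\eta|$, whereas $\|\Delta\|_F$ is of order $|\eta|\sqrt m$.

**Equi-correlation.** We have $\|\Gamma^\theta-I\|=|\theta|$, and $\sum_iY_i$ has variance $m(1+\theta)$. Hence $d_0(\Gamma^\theta,I)\ge c|\theta|$ for $|\theta|\le1/2$. So (1) has the right order in every dimension. The entries of $\Gamma^\theta-I$ are only of order $1/m$.

**Alternate equi-correlation.** Let $\Gamma_{ij}=(-1)^{i+j}\rho$ for $i\ne j$, with $0\le\rho\le1/2$. Then $|\theta|\le\rho$ and $\delta\le\rho\sqrt m$, so Theorems 3.1 and 3.3 give $d_0(\Gamma,I)\le C\rho\sqrt m$. For $m^{-1}\ll\rho\ll m^{-1/2}$, the dependence can be detected from the labelled vector but from no function of its e.d.f.

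**The lower bound on the eigenvalues is needed.** Take $m/2$ independent pairs, with correlation $-1$ in one model and $-1+\eta$ in the other. The operator distance is $\eta$. The event that exactly half of the coordinates are positive has probability one in the first model. In the second, for fixed $\eta>0$, its probability tends to zero.

**The terms for variances and means are needed.** The statistic $|Y|^2$ separates $I$ from $(1+\eta)I$ once $\eta\sqrt m\to\infty$. This explains the diagonal term in Theorem 3.1. If the means are far enough apart, the order statistics reveal the labels and $d$ approaches the distance in (2). So some dependence on $L$ is unavoidable.

## 4. Application to multiple testing

### 4.1. The law of the FDP

We observe $X=\mu+Y$ with $Y\sim\mathcal N(0,\Gamma)$, and test the hypotheses $\mu_i=0$ with one-sided or two-sided $p$-values. Call a procedure *equivariant* if permuting the coordinates of $X$ permutes its rejections in the same way. BH and the usual step-up, step-down and adaptive procedures are equivariant.

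Let $V$ and $R$ be the numbers of false and total rejections, so that $\mathrm{FDP}=V/\max(R,1)$.

**Corollary 4.1.** *Let $\Gamma,\Gamma'$ be correlation matrices with eigenvalues at least $\varepsilon$. For every equivariant procedure, the total variation distance between the laws of $(V,R)$ under $\Gamma$ and $\Gamma'$ is at most:*

1. *$C(1+L)\varepsilon^{-2}\|\Gamma-\Gamma'\|$, if $\mu$ is fixed;*
2. *$d_0(\Gamma,\Gamma')$, if $\mu$ is random, exchangeable and independent of $Y$.*

*Proof.* The pair $(V,R)$ is a function of the e.d.f.'s of the null and non-null coordinates. So the first claim is Theorem 3.1 with $J=2$. In the second case, the conditional probability of any event about $(V,R)$ given $Y=y$ is a symmetric function of $y$ with values in $[0,1]$. ∎

The second case includes the two-group mixture model. By (7), the FDP then has the same law as under equi-correlation, up to an error $C(\varepsilon)(1+|\theta|)^{1/2}\delta$. This error is uniform in the procedure, its level, the proportion of signals and their sizes. In particular, it covers sparse signals and needs no delta method.

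### 4.2. FDP control with an estimated covariance matrix

Let $\widehat\Sigma$ be an estimate of $\Gamma$ that is independent of $X$, for instance one computed from a reference sample. Fix $\alpha,\zeta\in(0,1)$. Choose thresholds $t_1\le\dots\le t_m$, as any measurable function of $\widehat\Sigma$, such that
$$\mathbb P_{\mathcal N(0,\widehat\Sigma)}\big(p_{(k)}<t_k\text{ for some }k\big)\le\zeta. \tag{8}$$
For example, take the BH shape $t_k=\lambda k/m$, with $\lambda$ the $\zeta$-quantile of $\min_kmp_{(k)}/k$ under $\mathcal N(0,\widehat\Sigma)$. From the observed $p$-values, define
$$\mathcal R_k=\{i:p_i<t_k\},\qquad \hat k=\max\{k:k-1\le\alpha|\mathcal R_k|\}.$$

**Corollary 4.2.** *For every $\mu\in\mathbb R^m$, with probability at least $1-\zeta-\mathbb E\,d_0(\widehat\Sigma,\Gamma)$, each $\mathcal R_k$ contains at most $k-1$ true nulls. In particular, in the setting of Theorem 3.2,*
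$$\mathbb P\big(\mathrm{FDP}(\mathcal R_{\hat k})>\alpha\big)\le\zeta+C\varepsilon^{-3}\sqrt{m/n}.$$

*Proof.* If some $\mathcal R_k$ contains $k$ true nulls, then the event in (8) occurs for the $p$-values of $Y$. Given $\widehat\Sigma$, this event is symmetric in $Y$. Its conditional probability is therefore at most $\zeta+d_0(\widehat\Sigma,\Gamma)$. Outside it, the definition of $\hat k$ gives $\mathrm{FDP}(\mathcal R_{\hat k})\le\alpha$. ∎

### 4.3. Discussion

The guarantee holds for every shape of thresholds and needs no anti-concentration estimate. If (8) is an equality and $\mu=0$, the same proof shows that the simultaneous coverage is within $\mathbb E\,d_0(\widehat\Sigma,\Gamma)$ of $1-\zeta$.

When $m$ exceeds $n$, one can use a structured estimator. By (1), any estimated correlation matrix $\widehat\Gamma$ satisfies $d_0(\widehat\Gamma,\Gamma)\le C\varepsilon^{-2}\|\widehat\Gamma-\Gamma\|$; the bound is trivial when this norm exceeds $\varepsilon/2$. For bandable matrices, for example, operator norm consistency is possible when $\log m=o(n)$ (Bickel and Levina, 2008).

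We have not optimized the constants or the powers of $\varepsilon$.

## 5. Proofs of the theorems

### 5.1. A common bound and additional notation

Let $\Psi$ range over the measurable functions from $\mathbb R^m$ to $[0,1]$ that are invariant under permutations within each class. For positive definite $\Sigma$, define a seminorm on $m\times m$ matrices by
$$[M]_\Sigma=\sup_\Psi\Big|\sum_{i,j}M_{ij}\,\partial_{\mu_i}\partial_{\mu_j}\mathbb E_{\mathcal N(\mu,\Sigma)}\Psi\Big|.$$
It satisfies $[M^T]_\Sigma=[M]_\Sigma$. By the heat equation for Gaussian densities, any smooth path of positive definite matrices satisfies
$$d(\Sigma_0,\Sigma_1)\le\frac12\int_0^1[\dot\Sigma_s]_{\Sigma_s}\,ds. \tag{9}$$

Suppose that $\Sigma\succeq\sigma^2I$ with $\sigma\le1$, and that $\Sigma_{ii}\le2$ for all $i$. Represent $\mathcal N(\mu,\Sigma)$ as the law of $X=\sigma(W+Z)$, where $W\sim\mathcal N(\mu/\sigma,\Sigma/\sigma^2-I)$ and $Z$ is an independent standard Gaussian vector.

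For $S\subset\{1,\dots,m\}$, let $Z_S$ be $Z$ with its coordinates outside $S$ set to zero. Let $\mathcal O_S$ be generated by the order statistics of $X$ within the intersections of $S$ with the $J$ classes. Put
$$u_S=\mathbb E[Z_S\mid W,\mathcal O_S].$$
Given $W$, the classes are independent. Applying Proposition 2.2 to each of them gives
$$\mathbb E|u_S|^2\le K^2\quad\text{for every }S,\qquad\text{where } K=C\sqrt J(1+L)\sigma^{-2}\ge1. \tag{10}$$

Now let $S$ be a uniformly random subset, independent of everything else, and let $T$ be its complement. We claim that
$$[M]_\Sigma\le\sigma^{-2}\Big(\sqrt2\,|\operatorname{diag}M|+4\,\mathbb E|u_S^TMu_T|\Big). \tag{11}$$

Indeed, differentiating the density of $Z$ shows that the sum defining $[M]_\Sigma$ equals $\sigma^{-2}\mathbb E[\Psi(X)(Z^TMZ-\operatorname{tr}M)]$. The diagonal part $\sum_iM_{ii}(Z_i^2-1)$ has $L^2$ norm $\sqrt2|\operatorname{diag}M|$. The off-diagonal part is the average of $4Z_S^TMZ_T$ over $S$.

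For fixed $S$, the variable $\Psi(X)$ is measurable with respect to $\mathcal O_S\vee\mathcal O_T$, and the two halves are independent given $W$. Hence
$$\mathbb E[\Psi(X)Z_S^TMZ_T]=\mathbb E[\Psi(X)u_S^TMu_T],$$
which proves (11).

### 5.2. Proof of Theorem 3.1

For fixed $S$, the vector $Z_T$ is independent of $(W,u_S)$. Conditional Jensen's inequality and (10) give
$$\mathbb E|u_S^TMu_T|\le\mathbb E|u_S^TMZ_T|\le\mathbb E|M^Tu_S|\le K\|M\|. \tag{12}$$
Apply (9), (11) and (12) to the segment from $\Sigma_0$ to $\Sigma_1$, with $\sigma^2=\varepsilon$. ∎

### 5.3. Proof of Theorem 3.2

Since $d\le1$, we may assume $n\ge C_0m$ with $C_0$ a large constant. The event
$$\mathcal G=\{\Gamma/2\preceq\widehat\Sigma\preceq2\Gamma\}$$
then has probability at least $1-2e^{-cn}$ (Vershynin, 2018, Theorem 4.6.1).

**Step 1: reduction to two samples.** Let $\widehat\Sigma'$ be computed from an independent sample $(Y'^k)$. The mixture $\mathbb E\,\mathcal N(0,\widehat\Sigma')$ is the law of $n^{-1/2}\sum_k\xi_kY'^k$, with $\xi$ standard Gaussian in $\mathbb R^n$. Given $\xi$, this vector has law $\mathcal N(0,|\xi|^2\Gamma/n)$. The triangle inequality, convexity and (2) therefore give
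$$\mathbb E\,d(\widehat\Sigma,\Gamma)\le\mathbb E\,d(\widehat\Sigma,\widehat\Sigma')+C\sqrt{m/n}.$$

**Step 2: rotation.** For $0\le t\le\pi/2$, set $Y^k(t)=Y^k\cos t+Y'^k\sin t$. Almost surely, all the resulting sample covariance matrices are invertible. Indeed, data matrices of deficient rank form a set of codimension $n-m+1\ge2$, which this Gaussian curve almost surely avoids.

For each $t$, the positions $Y^k(t)$ and velocities $\dot Y^k(t)$ are independent with law $\mathcal N(0,\Gamma)$. By (9),
$$\mathbb E\,d(\widehat\Sigma,\widehat\Sigma')\le\frac\pi2\,\mathbb E[M]_{\widehat\Sigma},\qquad M=n^{-1}\sum_kY^k(Y'^k)^T.$$
Given $(Y^k)$, the matrix $M$ is centered Gaussian with covariance $\widehat\Sigma\otimes\Gamma/n$.

**Step 3: the event $\mathcal G^c$.** Differentiating the density of $\mathcal N(\mu,\widehat\Sigma)$ gives
$$[M]_{\widehat\Sigma}\le\sqrt2\,\|\widehat\Sigma^{-1/2}M\widehat\Sigma^{-1/2}\|_F.$$
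The second moment of the right side is $(2m/n)\,\mathbb E\operatorname{tr}(\Gamma\widehat\Sigma^{-1})=2m^2/(n-m-1)$. By the Cauchy–Schwarz inequality, $\mathcal G^c$ contributes at most $Cmn^{-1/2}e^{-cn}\le C\sqrt{m/n}$.

**Step 4: the event $\mathcal G$.** Fix a sample in $\mathcal G$, and use Section 5.1 with $\Sigma=\widehat\Sigma$ and $\sigma^2=\varepsilon/2$.

Let $BB^T$ be the part of $\widehat\Sigma-\sigma^2I$ carried by its eigenvalues above $\sqrt m$. Since $\operatorname{tr}\widehat\Sigma\le2m$, we may take $B$ with $k\le2\sqrt m$ columns. Put $D=(\widehat\Sigma-BB^T)^{1/2}$, so that
$$\|D\|^2\le2\sqrt m,\qquad (D^2)_{ii}\le2.$$
We can write $\sigma W$ as $BF$ plus an independent vector, with $F$ standard Gaussian in $\mathbb R^k$.

We have $\widehat\Sigma\otimes\Gamma\preceq2\,\widehat\Sigma\otimes\widehat\Sigma$. By Jensen's inequality, the expected seminorm of $M$ is therefore at most that of
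$$\sqrt{2/n}\,\big(BG_1B^T+BG_2D+DG_3B^T+DG_4D\big),$$
where the $G_j$ have independent standard Gaussian entries. We bound the four terms, with expectations that include the $G_j$.

Two integrations by parts in $F$ give
$$\mathbb E[BG_1B^T]_{\widehat\Sigma}\le\mathbb E|F^TG_1F-\operatorname{tr}G_1|\le\sqrt2\,k.$$

Write $u=u_{\{1,\dots,m\}}$. One integration by parts in $F$ and one in $Z$, followed by conditioning on $F$, $W$ and the order statistics, give
$$\mathbb E[BG_2D]_{\widehat\Sigma}\le\sigma^{-1}\mathbb E|F^TG_2Du|\le\sigma^{-1}\mathbb E\big(|F|\,|Du|\big)\le\sigma^{-1}\sqrt k\,\|D\|K .$$
The term with $G_3$ has the same bound, by transposition.

For the last term, $\mathbb E|\operatorname{diag}(DG_4D)|^2=\sum_i(D^2)_{ii}^2\le4m$. Also,
$$\mathbb E|u_S^TDG_4Du_T|\le\mathbb E\big(|Du_S|\,|Du_T|\big)\le\|D\|^2K^2.$$
By (11), $\mathbb E[DG_4D]_{\widehat\Sigma}\le C\sigma^{-2}K^2\sqrt m$.

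Each of the four terms is thus at most $C\sigma^{-2}K^2\sqrt m$. By (10), this proves the upper bound.

**The converse.** If $\Gamma=I$ and $m/n\to\kappa$, then $\|\widehat\Sigma\|_F^2/m\to1+\kappa$ in probability. The statistic $|X|^2$ has variance $2\|\widehat\Sigma\|_F^2$ under $\mathcal N(0,\widehat\Sigma)$ and variance $2m$ under $\mathcal N(0,I)$. Lemma A.2 concludes the proof. ∎

### 5.4. Proof of Theorem 3.3

In this section and in Lemma A.1, constants may depend on $\varepsilon$.

Put $\Delta=\Gamma-\Gamma^\theta$. The matrix $\Gamma^\theta$ is the average of $\Gamma$ over simultaneous permutations of rows and columns. So its eigenvalues are at least $\varepsilon$, and
$$\operatorname{diag}\Delta=0,\qquad \mathbf 1^T\Delta\mathbf 1=0,\qquad \|\Delta\|_F\le\delta\sqrt m,\qquad\|\Gamma^\theta-I\|_F\le\delta\sqrt m.$$
We may assume $\delta\le1$. By Theorem 3.1, we may also assume that $m$ is large.

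Fix $\Sigma$ on the segment from $\Gamma^\theta$ to $\Gamma$, and take $\sigma^2=\varepsilon/2$. By (9) and (11), it suffices to show that
$$\mathbb E|u_S^T\Delta u_T|\le C(1+|\theta|)^{1/2}\delta. \tag{13}$$
Partitions with $\min(|S|,|T|)<m/4$ have probability at most $2e^{-m/8}$. By (12), they contribute at most $C\delta$. In Steps 1 and 2 we fix any other partition.

**Step 1: counting neighbors.** The coordinates of $W$ have common variance $v=\sigma^{-2}-1$. Their correlation matrix $\rho$ satisfies $\|\rho-I\|_F\le2\delta\sqrt m$. Use the notation of Section 2 for $(W_i)_{i\in S}$. Then
$$\mathbb E\,q_i(x)^p=(1+8pv/5)^{-1/2}e^{-a_px^2},\qquad a_p=\frac{4p}{5+8pv}.$$
Fix $a\in(a_1,a_{3/2})$, and then $\eta\in(0,1)$ such that $(1-\eta)a_{3/2}>a$. Set
$$\omega(x)=e^{-a_{3/2}x^2},\qquad \mathcal I=\{x:me^{-ax^2}\ge m^\eta\}.$$
Then $e^{ax^2}\omega(x)\le e^{-cx^2}$ for all $x$, and $m\,\omega(x)\le e^{-cx^2}$ for $x\notin\mathcal I$.

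For $x\in\mathcal I$, let $\mathcal A_x=\{N(x)\ge c_1me^{-ax^2}\}$. For $x\notin\mathcal I$, let $\mathcal A_x$ be empty. By Lemma A.1, we can choose $c_1$ so that $\mathbb P(\mathcal A_x^c)\le Cm^{-2}$ for all $x\in\mathcal I$.

**Step 2: $u_S$ is almost constant on $S$.** Write $\beta_i=q_i^{5/4}$ and $b(x)=\mathbb E\beta_i(x)$, so that $b^2\le\mathbb E\beta_i^2\le\omega$. Define
$$\xi_S=\int\mathbf 1_{\mathcal A_x}b(x)\ell(x)\,dx,\qquad z_S=u_S-\xi_S\mathbf 1_S.$$
By (4) and Step 1, $\mathbb E\xi_S^2\le C/m$. We claim that every positive semidefinite matrix $H$ satisfies
$$\mathbb E\,z_S^THz_S\le\frac Cm\big(\operatorname{tr}H+\delta\sqrt m\,\|H\|_F\big). \tag{14}$$

By (3), for $i\in S$, the $i$th coordinate of $z_S$ is the integral over $x$ of
$$\mathbf 1_{\mathcal A_x}(\beta_i-b)\ell+\mathbf 1_{\mathcal A_x}\beta_i(\ell_i-\ell)+\mathbf 1_{\mathcal A_x^c}\beta_i\ell_i .$$
We bound the expected quadratic form $H$ of each of these three vectors. To do so, apply (4) conditionally on $W$ to the rows of $H^{1/2}$.

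* For the first vector, Mehler's formula gives $|\operatorname{Cov}(\beta_i,\beta_j)|\le|\rho_{ij}|\,\omega$. The bound is $Cm^{-1}e^{ax^2}\omega(x)\big(\operatorname{tr}H+\|\rho-I\|_F\|H\|_F\big)$.
* For the second, $\beta_i^2/q_i=q_i^{3/2}$. The bound is $Cm^{-1}e^{ax^2}\omega(x)\operatorname{tr}H$.
* For the third, the bound is $C\sum_{i\in S}H_{ii}\,\mathbb E[q_i^{3/2}\mathbf 1_{\mathcal A_x^c}]$. For $x\in\mathcal I$, each expectation is at most $C\omega(x)^{1/2}/m$ by the Cauchy–Schwarz inequality. For $x\notin\mathcal I$, it is at most $\omega(x)\le e^{-cx^2}/m$.

Each bound is at most $Ce^{-cx^2}$ times the right side of (14). Minkowski's inequality in $x$ proves (14). The same statements hold for $T$.

**Step 3: expansion.** We have
$$u_S^T\Delta u_T=\xi_S\xi_T\,\mathbf 1_S^T\Delta\mathbf 1_T+\xi_S(\Delta\mathbf 1_S)^Tz_T+\xi_T(\Delta\mathbf 1_T)^Tz_S+z_S^T\Delta z_T.$$

For the last term, use the Cauchy–Schwarz inequality and (14) with $H=(\Delta^2)^{1/2}$. Since $\operatorname{tr}H\le\sqrt m\|\Delta\|_F\le\delta m$, its expected absolute value is at most $C\delta$.

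For the first term, write $\mathbf 1_S=(\mathbf 1+s)/2$, where $s$ is a vector of independent random signs. Then $\mathbf 1_S^T\Delta\mathbf 1_T=-s^T\Delta s/4$, whose $L^2$ norm is at most $\|\Delta\|_F$. After averaging over partitions, this term contributes at most $C\delta/\sqrt m$.

For the two middle terms, use (14) with $H$ of rank one, together with $\mathbb E|\Delta\mathbf 1_S|\le|\Delta\mathbf 1|+\|\Delta\|_F$. They contribute at most
$$Cm^{-1}(1+\delta\sqrt m)^{1/2}\big(|\Delta\mathbf 1|+\delta\sqrt m\big). \tag{15}$$
If $\delta\sqrt m\le1$, we use $|\Delta\mathbf 1|\le\delta m$. Otherwise, note that $\Delta\mathbf 1$ is the projection of $\Gamma\mathbf 1$ orthogonal to $\mathbf 1$, so that
$$|\Delta\mathbf 1|^2\le\|\Gamma\|\,\mathbf 1^T\Gamma\mathbf 1\le(1+\delta\sqrt m)\,m(1+\theta).$$
In both cases (15) is at most $C(1+|\theta|)^{1/2}\delta$. This proves (13), and hence (7).

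**Step 4: the equivalences.** Sufficiency follows from (7) and from $d_0(\Gamma^\theta,I)\le C|\theta|$, which is a case of (1).

For necessity, the variances of $|Y|^2$ under $\Gamma$, $\Gamma^\theta$ and $I$ are respectively
$$2m(1+\delta^2),\qquad 2m\big(1+\theta^2/(m-1)\big),\qquad 2m.$$
Lemma A.2 therefore forces $\delta\to0$ in both statements. In the second statement, the law of $\sum_iY_i$ also forces $\theta\to0$. ∎

## Appendix A. Technical results

**Lemma A.1.** *In the setting of Section 5.4, there is $c_1>0$ such that, for large $m$, all $|S|\ge m/4$ and all $x\in\mathcal I$,*
$$\mathbb P\big(N(x)<c_1me^{-ax^2}\big)\le Cm^{-2}.$$

*Proof.* Put $\Lambda=m^{\eta/2}$. Write $W=U+U'$, where $U$ is the projection of $W$ on the eigenvectors of its covariance with eigenvalue above $\Lambda$. The two parts are independent.

Since $\|\operatorname{Cov}W\|_F^2\le Cm$, we have $\mathbb E|U|^2\le Cm/\Lambda$ and $\|\operatorname{Cov}U\|\le C\sqrt m$. By Gaussian concentration, $|U|^2\le m/16$ with probability at least $1-e^{-c\sqrt m}$. Fix such a value of $U$.

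At most $m/16$ indices have $|U_i|>1$, and at most $m/16$ have $\operatorname{Var}U_i>16C/\Lambda$. At least $m/8$ indices of $S$ remain. For these, $v_i=\operatorname{Var}U_i'$ tends to $v$ uniformly. Since $a>a_1$, for large $m$ they satisfy
$$\mathbb E[q_i(x)\mid U]=(1+8v_i/5)^{-1/2}\exp\Big(-\frac{4(x-U_i)^2}{5+8v_i}\Big)\ge ce^{-ax^2}.$$
Thus $\overline N=\mathbb E[N(x)\mid U]\ge cme^{-ax^2}\ge cm^\eta$.

The function $\sqrt{N(x)}$ is $C$-Lipschitz in $W$, because $(\partial_{w_i}q_i)^2\le Cq_i$. Also, $\operatorname{Cov}U'\preceq\Lambda I$. The Gaussian Poincaré inequality gives
$$\big(\mathbb E[\sqrt N\mid U]\big)^2\ge\overline N-C\Lambda\ge\overline N/2.$$
Gaussian concentration then gives $\mathbb P(N<\overline N/4\mid U)\le e^{-c\overline N/\Lambda}\le e^{-cm^{\eta/2}}$. ∎

**Lemma A.2.** *Let $P$ be a symmetric polynomial of degree at most two. Suppose that it has variances $s_0\le s_1$ under $\mathcal N(0,\Sigma_0)$ and $\mathcal N(0,\Sigma_1)$, with $s_1>0$. Then*
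$$d_0(\Sigma_0,\Sigma_1)\ge(1-s_0/s_1)^2/162.$$

*Proof.* Let $D_j$ be the difference of two independent copies of $P$ under $\Sigma_j$. We can couple $D_0$ and $D_1$ so that they differ with probability at most $2d_0$. Gaussian hypercontractivity gives $(\mathbb ED_1^4)^{1/2}\le9\,\mathbb ED_1^2=18s_1$. Hence
$$2(s_1-s_0)\le\mathbb E\big[D_1^2\mathbf 1\{D_0\ne D_1\}\big]\le18s_1\sqrt{2d_0}.\qquad∎$$
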